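# Study of $\bar B^*\to D^*V$ weak decays beyond naive factorization: helicity amplitudes and widths from measured $\bar B$ decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Present predictions for $\bar B^*\to D^*V$ ($V=D^{*-},D_s^{*-},K^{*-},\rho^-$) rest on naive factorization and quark-model form factors. We replace both inputs by measured $\bar B$ decays. For heavy $V$, where no factorization theorem exists, we show that all seven helicity amplitudes are explicit linear combinations of four $\bar B$ amplitudes in the heavy-quark limit, whatever the size of the nonfactorizable contributions. This gives three relations among the helicity amplitudes and an optimal lower bound on the width. We also obtain the corrections in closed form, leaving an error of second order in $\Lambda/m_Q$, $\alpha_s$ and the nonfactorizable fraction. For light $V$ we derive $\Gamma(\bar B^*\to D^*V)=\Gamma(\bar B\to DV)+\frac23\Gamma(\bar B\to D^*V)$ at leading power and to all orders in $\alpha_s$, together with its first factorizable power correction. Existing data give $\Gamma(\bar B^{*0}\to D^{*+}D_s^{*-})=(7.5\pm1.0)\,\mu$eV and $\Gamma(\bar B^{*0}\to D^{*+}\rho^-)=(4.6\pm0.7)\,\mu$eV, about 40% below the light-front results.

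## 1 Introduction

The $B^*$ meson decays almost entirely to $B\gamma$. Its weak branching fractions are therefore tiny, and any search for them needs a dependable estimate of the signal. The modes $\bar B^*\to D^*V$ are among the largest. With three vector particles and seven helicity amplitudes, they are also the most complicated two-body modes.

Chang, Zhang and Li [1] studied these decays in naive factorization (NF), with form factors from the covariant light-front quark model (CLFQM). They found branching fractions up to $1.5\times10^{-7}$ and the pattern

$$|H_{-0}|\approx2|H_{00}|>|H_{0-}|\approx|H_{--}|>|H_{0+}|\approx|H_{++}|.$$

The calculation was repeated in the covariant confined quark model (CCQM) [2], and further $B^*$ modes were treated in the light-front approach [3]. One-loop QCD corrections are known for $\bar B^*\to DV$ with light $V$ [4]. All these works use model form factors for the $B^*$. Moreover, QCD factorization fails when the emitted meson is heavy [5], which is the case for the largest modes.

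In this paper we determine the $\bar B^*$ amplitudes from those of the $\bar B$. Heavy-quark symmetry [6] does not do this in general, because the two mesons decay into states of different total angular momentum. For decays to an anticharm meson, however, the weak vertex passes the $b$ spin to the anticharm quark through an invertible matrix. The $\bar B$ amplitudes then contain all the nonperturbative information that is needed. For light $V$, the factorization theorem of Refs. [5,7] plays the same role.

The closest earlier ideas are those of Refs. [8,9], which treated all three heavy quarks in $b\to c\bar cs$ as static. Ref. [8] used this to relate $\Lambda_b\to\Lambda_cD_s$ to $\Lambda_b\to\Lambda_cD_s^*$ without factorization. The heavy-quark expansion of the $b\to c$ currents, including $B^*$ matrix elements, is also known [10–13]. To our knowledge, the reconstruction of the nonleptonic $\bar B^*$ amplitudes, the resulting bounds, their first-order corrections and the light-meson sum rule are new.

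Section 2 derives the amplitudes. Section 3 lists the inputs, gives the numerical results and discusses them. Section 4 is a summary, and the symmetry-breaking terms are calculated in the appendix.

## 2 Theoretical framework

The decays are governed by

$$\mathcal H_{\rm eff}=\frac{4G_F}{\sqrt2}V_{cb}V^*_{q'q}\Big[C_1(\bar c_i\gamma^\mu P_Lb_i)(\bar q_k\gamma_\mu P_Lq'_k)+C_2(\bar c_i\gamma^\mu P_Lb_k)(\bar q_k\gamma_\mu P_Lq'_i)\Big],\tag{1}$$

where $q=d,s$, with $q'=c$ for heavy $V$ and $q'=u$ for light $V$. Left–left penguin operators containing a charm pair only shift $C_{1,2}$. The other penguin operators are neglected, apart from one factor restored below.

By the heavy-quark limit we mean $m_{b,c}\to\infty$ at fixed ratio, with matching corrections of order $\alpha_s(m_Q)$ dropped. Soft interactions and leading logarithms are kept to all orders. We write $H_{\lambda_1\lambda_2}$ for the full amplitude, where $\lambda_1$ and $\lambda_2$ are the helicities of $D^*$ and $V$.

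**Heavy $V$.** Consider $\bar B^{(*)}\to XM$. Here $M$ is either member, $P$ or $V$, of a ground-state anticharm doublet, and $X$ is any hadronic state without anticharm. In the parent rest frame let $M$ move along $-z$ with rapidity $y$. All spins are projected on $z$. We write $\sigma\equiv\sigma_z$ and $\mathcal C=i\sigma_y$.

The identity $\bar\sigma^\mu_{a\alpha}\bar\sigma_{\mu\,b\beta}=2\,\mathcal C_{ab}\mathcal C_{\alpha\beta}$ gives, for arbitrary color indices,

$$(\bar c_i\gamma^\mu P_Lb_k)(\bar q_l\gamma_\mu P_Lc_n)=-2\,(c^\dagger_{Li}\,\mathcal C\,q^*_{Ll})\,(b^T_{Lk}\,\mathcal C\,c_{Ln}).\tag{2}$$

In both operators of Eq. (1), the field that annihilates $b$ and the field that creates $\bar c$ thus form a Lorentz scalar.

Let $\chi_s$ be the two-component basis spinors. For the $b$ quark at rest, $u_L=\chi_s$. For the anticharm quark with spin projection $t$, $v_L=-e^{y\sigma/2}\mathcal C\chi_t$. Therefore

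$$u_L^T\,\mathcal C\,v_L=K_{ts},\qquad K=e^{-y\sigma/2}.\tag{3}$$

The static Lagrangian does not act on $s$ or $t$, and neither does renormalization in the static theory. Let $j$ and $j'$ be the spin projections of the light degrees of freedom in $\bar B^{(*)}$ and in $M$. The amplitude then has the form

$$\mathcal A(s,j\to t,j';X)=K_{ts}\,T^X_{j'j}.\tag{4}$$

The matrix $T^X$ is unknown and complex. It contains the Wilson coefficients, both color structures, spectator interactions and rescattering. We make no assumption about it.

The spin wave function of a meson, with the heavy index first, is $\Phi\,\mathcal C/\sqrt2$. A pseudoscalar has $\Phi=1$, and a vector with spin projection $m$ has $\Phi=\Phi_m$, where

$$\Phi_0=\sigma,\qquad\Phi_+=-\sqrt2\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad\Phi_-=\sqrt2\begin{pmatrix}0&0\\1&0\end{pmatrix}.\tag{5}$$

For the outgoing meson we choose phases such that $\Phi'=-1$ for $P$ and $\Phi'=\Phi_\lambda^\dagger$ for $V$ of helicity $\lambda$. Projecting Eq. (4) on the meson states gives

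$$\mathcal A(\Phi\to X\Phi')=\tfrac12{\rm Tr}\big[\Phi'^\dagger K\,\Phi\,W\big],\qquad W=\mathcal C\,(T^X)^T\mathcal C^\dagger.\tag{6}$$

The four matrices $\Phi'$ are an orthonormal basis under $\frac12{\rm Tr}$. Setting $\Phi=1$ therefore shows that the $\bar B$ amplitudes determine $W$ completely:

$$N\equiv KW=\sum_{\Phi'}\mathcal A(\bar B\to X\Phi')\,\Phi'.\tag{7}$$

Since $K\Phi_mK^{-1}=e^{-my}\Phi_m$, we obtain our central result,

$$\boxed{\ \mathcal A(\bar B^*_m\to X\Phi')=e^{-my}\,\tfrac12{\rm Tr}\big[\Phi'^\dagger\,\Phi_m\,N\big].\ }\tag{8}$$

For every $X$, it expresses the twelve $\bar B^*$ amplitudes through the four $\bar B$ amplitudes.

Summing the squares over $m$ and $\Phi'$, with $\Phi_\pm^\dagger\Phi_\pm=1\mp\sigma$, gives $\frac12{\rm Tr}[N^\dagger(1+2e^{2y\sigma})N]$. The corresponding sum for the $\bar B$ is $\frac12{\rm Tr}[N^\dagger N]$. At each point of phase space it follows that

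$$\frac{1+2e^{-2y}}3\le\frac{d\Gamma(\bar B^*\to XP)+d\Gamma(\bar B^*\to XV)}{d\Gamma(\bar B\to XP)+d\Gamma(\bar B\to XV)}\le\frac{1+2e^{2y}}3.\tag{9}$$

Now take $X=D^*(\lambda_1)$. Denote the $\bar B\to D^*V$ helicity amplitudes by $h_0,h_\pm$, and the $\bar B\to D^*P$ amplitude by $h_P$. Angular momentum conservation gives $m=\lambda_1-\lambda_2$ and $N=h_{\lambda_1}\Phi^\dagger_{\lambda_1}-\delta_{\lambda_10}h_P$. Using $\Phi_\pm\Phi_\mp=-(1\pm\sigma)$ and $\sigma\Phi_\pm=-\Phi_\pm\sigma=\pm\Phi_\pm$ in Eq. (8), we find

$$\begin{aligned}H_{00}&=-h_P,&H_{\pm\pm}&=\mp h_\pm,\\H_{\pm0}&=\pm e^{\mp y}h_\pm,\qquad&H_{0\pm}&=\mp e^{\pm y}(h_0\mp h_P).\end{aligned}\tag{10}$$

Eliminating the $\bar B$ amplitudes leaves three relations:

$$H_{-0}=-e^{y}H_{--},\qquad H_{+0}=-e^{-y}H_{++},\qquad 2H_{00}=-e^{y}H_{0-}-e^{-y}H_{0+}.\tag{11}$$

Heavy-quark symmetry imposes no further relation. When the charm spin is also factored out, the reduced matrix element of the field $q_L$ between the three light systems has six components that conserve $J_z$. The charm spinor enters through an invertible boost matrix. These six components therefore map one-to-one onto the six $\bar B\to D^{(*)}M$ amplitudes, which remain unconstrained.

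With $c_y=\cosh2y$ and $s_y=\sinh2y$, completing the square in Eq. (10) gives

$$\begin{aligned}\sum|H_{\lambda_1\lambda_2}|^2={}&\frac{2c_y+4}{2c_y+1}|h_0|^2+(1+e^{2y})|h_-|^2+(1+e^{-2y})|h_+|^2\\&+(2c_y+1)\Big|h_P-\frac{2s_y}{2c_y+1}h_0\Big|^2.\end{aligned}\tag{12}$$

The first line is a lower bound that needs only the width and polarization of $\bar B\to D^*V$. It is optimal, because $h_P$ is free.

To go beyond the symmetry limit, split each amplitude into a factorized part and a remainder of relative size $\nu$, which vanishes as $N_c\to\infty$. The factorized part is the product of a constant coefficient, the decay constant and the full QCD matrix element of the $b\to c$ current.

Both the total and the factorized part obey Eq. (8) in the heavy-quark limit, so the remainder does too. The remainder can thus violate Eq. (8) only at order $\nu\epsilon_Q$ or $\nu\alpha_s$, where $\epsilon_Q=\bar\Lambda/2m_Q$. All first-order corrections come from the factorized part. They are derived in the appendix, with the result

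$$\boxed{\begin{aligned}H_{00}&=-(1+\delta_0)\tilde h_P+\kappa h_0,\\H_{\pm\pm}&=\mp(1+\delta_0\mp\kappa)\,h_\pm,\\H_{\pm0}&=\pm e^{\mp y}(1+\delta_\pm+\omega_\pm)\,h_\pm,\\H_{0\pm}&=\mp e^{\pm y}(1+\delta_\mp-\omega_\pm)(h_0\mp\tilde h_P).\end{aligned}}\tag{13}$$

To specify the coefficients, let $y'$ be the $D^*$ rapidity and $p$ the decay momentum, and define

$$w=\cosh y',\quad\tau=\tanh\frac{y'}2,\quad\theta=y+\frac{y'}2,\quad r=\frac{y'}{\sinh y'},$$

$$L=\ln\frac{m_{B^*}}{m_{D^*}},\quad\beta=\frac{m_{B^*}p}{m_V^2},\quad a=\frac{2\alpha_s}{3\pi}.$$

In terms of the subleading Isgur–Wise functions $\hat\chi_2,\hat\chi_3,\eta$ of Ref. [13],

$$\begin{aligned}\delta_0&=\epsilon_b\big[8(w-1)\hat\chi_2-16\hat\chi_3\big],\qquad\kappa=4\epsilon_b\tau\eta,\\\delta_\pm&=\epsilon_b\big[4(w-1)\hat\chi_2-16\hat\chi_3\pm2\tau(1-\eta)\big],\\\omega_\pm&=a\big[\beta(y'\pm L)+r(e^{\pm y'}-e^{\pm2\theta})\big].\end{aligned}\tag{14}$$

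The pseudoscalar amplitude is rescaled as $\tilde h_P=\zeta h_P$, with

$$\zeta=\frac{f_V\,p_V\,A_0(m_V^2)}{f_P\,p_P\,A_0(m_P^2)}\;\frac{1-a\,[1+2\beta(y'-L\coth\theta)]}{Z_6}.\tag{15}$$

Here $p_{V,P}$ are the momenta in $\bar B\to D^*V$ and $\bar B\to D^*P$, and $A_0$ is the usual $B\to D^*$ form factor. The factor $Z_6$ removes the factorized scalar penguin, which contributes only to $P$ emission.

The error of Eq. (13) is of second order in $\epsilon_b,\epsilon_c,\alpha_s$ and $\nu$. It contains no term that is a power of $\nu$ alone or of $\epsilon_c$ alone. The error of an NF calculation, by comparison, starts at order $\nu$ and includes that of the form factor model.

**Light $V$.** We use the factorization theorem of Refs. [5,7]. At leading power and to all orders in $\alpha_s$, only longitudinal $V$ is produced, and Eq. (1) acts between the heavy mesons as

$$\bar c_{v'}\,(n\cdot\gamma)\,(c_LP_L+c_RP_R)\,b_v.$$

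The vector $n$ is lightlike along the momentum of $V$. The complex numbers $c_{L,R}$ are convolutions of hard kernels with the distribution amplitude of $V$. This operator is the same for $\bar B$ and $\bar B^*$.

The operator is a diagonal matrix $Q$ in the heavy-quark spin. Rotation and reflection invariance make the overlap of the light systems proportional to $\delta_{jj'}$. Absorbing its normalization into $Q$, the amplitude is $\frac12{\rm Tr}[\Phi_X^\dagger Q\Phi]$. Hence $Q=g_0+h_0\sigma$, where $g_0=\mathcal A(\bar B\to DV)$, and

$$H_{00}=g_0,\qquad H_{\pm0}=g_0\pm h_0,\qquad H_{-0}+H_{+0}=2H_{00}.\tag{16}$$

At tree level $g_0=-h_0$, which gives $H_{+0}=0$ and the relation $H_{-0}=2H_{00}$ of Ref. [1]. Equation (16) is its extension to all orders in $\alpha_s$, including strong phases.

Since $\sum|H|^2=3|g_0|^2+2|h_0|^2$, we obtain

$$\boxed{\ \Gamma(\bar B^*\to D^*V)=(1+\Delta)\Big[\Gamma(\bar B\to DV)+\tfrac23\,\Gamma(\bar B\to D^*V)\Big],\ }\tag{17}$$

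with $\Delta=0$ at leading power. The transverse rates are of second order in $m_V/m_b$. In the factorized heavy-quark limit they satisfy Eq. (17) as well, because then $|H_{\pm\pm}|=|H_{0\pm}|=|h_\pm|$. The first factorizable power correction, derived in the appendix, is

$$\Delta=\tfrac85\epsilon_c\big[\tau\eta+2(w-1)\hat\chi_2-12\hat\chi_3\big]+\tfrac85\epsilon_b\big[-3\tau\eta+6(w-1)\hat\chi_2-20\hat\chi_3\big].\tag{18}$$

Nonfactorizable power corrections are not included. For this reason we do not apply Eq. (17) to $B^{*-}$, whose color-suppressed amplitude is such a correction and may be large.

For both classes of modes, the branching fraction is

$$\mathcal B=\frac{\Gamma}{\Gamma_{\rm tot}},\qquad\Gamma=\frac{p}{24\pi m_{B^*}^2}\sum|H_{\lambda_1\lambda_2}|^2.\tag{19}$$

## 3 Numerical Results and Discussions

All results below follow by substituting published values into the formulas of Section 2. No fit is involved. Masses, lifetimes and branching fractions are from Ref. [14]. We use $\tau_{B^0}=1.517$ ps, $\tau_{B_s}=1.52$ ps and

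$$\begin{aligned}\mathcal B(\bar B^0\to D^{*+}D_s^{*-})&=(1.77\pm0.14)\times10^{-2},\\\mathcal B(\bar B^0\to D^+\rho^-,\ D^{*+}\rho^-)&=(7.6\pm1.2,\ 6.8\pm0.9)\times10^{-3},\\\mathcal B(\bar B^0\to D^+K^{*-},\ D^{*+}K^{*-})&=(4.5\pm0.7,\ 3.3\pm0.6)\times10^{-4},\\\mathcal B(\bar B_s^0\to D_s^+\rho^-,\ D_s^{*+}\rho^-)&=(6.8\pm1.4,\ 9.5\pm2.0)\times10^{-3}.\end{aligned}$$

For $\bar B^0\to D^{*+}D_s^{*-}$, normalized to $\sum_\lambda|h_\lambda|^2=1$, LHCb [15] finds

$$|h_0|=0.760\pm0.010,\qquad|h_-|=0.620\pm0.017,\qquad|h_+|=0.195\pm0.039.$$

We have converted the helicity labels from $B^0$ to $\bar B^0$. The angular distribution is invariant under $h_+\leftrightarrow h_-^*$, and we take the solution expected for a $V-A$ interaction. The same analysis gives $\mathcal B(D^*D_s^*)/\mathcal B(D^*D_s)=2.19\pm0.08$, after dividing by $\mathcal B(D_s^*\to D_s\gamma)$. With $p_V/p_P=0.950$, this means $|h_P|=0.659\pm0.012$.

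For the corrections we take $\epsilon_b=0.052$ and $\epsilon_c=0.18$. Following Ref. [13], we use $\alpha_s=0.26$ and the QCD sum-rule values

$$\hat\chi_2=-0.06\pm0.02,\qquad\hat\chi_3=(0.04\pm0.02)(w-1),\qquad\eta=0.62\pm0.20.$$

The $D^*D_s^*$ kinematics are $e^y=2.077$, $w=1.305$, $\theta=1.112$, $L=0.974$ and $\beta=2.011$. Equation (14) then gives

$$\delta_0=-0.018,\quad\delta_+=0.000,\quad\delta_-=-0.028,\quad\kappa=0.047,\quad\omega_+=-0.164,\quad\omega_-=-0.006.$$

In Eq. (15) we use $f_{D_s^*}/f_{D_s}=1.087\pm0.020$ [16]. The slope of the Isgur–Wise function [17] gives 1.03 for the ratio of the $A_0$ values, and the one-loop factor is 1.044. We estimate $Z_6=1.06\pm0.03$ from a penguin coefficient $a_6\approx-0.04$ and a chiral factor of about 1.5. The result is $|\tilde h_P|=0.69\pm0.03$.

The phase $\phi=\arg(h_P/h_0)$ is not measured. It vanishes in factorization and affects the width only at order $\nu^2$, so we set it to zero in the tables. For light $V$, Eq. (18) at $w=1.51$ gives $\Delta=-0.13\pm0.05$.

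The results are shown in Tables 1 and 2. The errors combine the inputs in quadrature with a 10% allowance for omitted orders. This allowance is an estimate and not a bound. The branching fractions use the model total widths of Ref. [1], which are $349\pm18$, $116\pm6$ and $84^{+11}_{-9}$ eV for $B^{*-}$, $\bar B^{*0}$ and $\bar B_s^{*0}$. Our partial widths do not depend on them. The first two rows of Table 1 have equal widths by isospin.

**Table 1.** Partial widths in $\mu$eV and branching fractions in units of $10^{-8}$. The model widths are the published branching fractions times the total widths used in each paper.

| Mode | $\Gamma$, this work | $\Gamma$, CLFQM [1] | $\Gamma$, CCQM [2] | $\mathcal B$, this work | $\mathcal B$, CLFQM [1] |
|---|---|---|---|---|---|
| $\bar B^{*0}\to D^{*+}D_s^{*-}$ | $7.5\pm1.0$ | 12.9 | | $6.5\pm0.9$ | 11.1 |
| $B^{*-}\to D^{*0}D_s^{*-}$ | $7.5\pm1.0$ | 12.9 | 14.3 | $2.2\pm0.3$ | 3.71 |
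| $\bar B^{*0}\to D^{*+}\rho^-$ | $4.6\pm0.7$ | 7.9 | 10.2 | $4.0\pm0.7$ | 6.85 |
| $\bar B^{*0}\to D^{*+}K^{*-}$ | $0.25\pm0.04$ | 0.39 | 0.58 | $0.22\pm0.04$ | 0.340 |
| $\bar B_s^{*0}\to D_s^{*+}\rho^-$ | $5.0\pm0.9$ | 7.9 | | $5.9\pm1.3$ | 9.39 |

**Table 2.** Central values of the helicity amplitudes and fractions (%) for $\bar B^*\to D^*D_s^*$.

| $(\lambda_1,\lambda_2)$ | $(-,0)$ | $(0,-)$ | $(0,0)$ | $(-,-)$ | $(+,+)$ | $(0,+)$ | $(+,0)$ |
|---|---|---|---|---|---|---|---|
| $\lvert H\rvert$, Eq. (13) | 1.244 | 0.702 | 0.642 | 0.638 | 0.182 | 0.165 | 0.079 |
| Fraction, Eq. (13) | 52.9 | 16.9 | 14.1 | 13.9 | 1.1 | 0.9 | 0.2 |
| Fraction, Eq. (10) | 54.6 | 15.4 | 14.4 | 12.7 | 1.3 | 1.4 | 0.3 |
| Fraction, CLFQM [1] | 54.8 | 14.7 | 12.1 | 14.1 | 2.0 | 1.8 | 0.5 |

We comment on these results in turn.

- **The double-charm width is stable.** Let $R=\Gamma(\bar B^*\to D^*D_s^*)/\Gamma(\bar B\to D^*D_s^*)$. In the heavy-quark limit, Eq. (12) and the measured polarization alone give $R\ge0.99$. Adding $|h_P|$ gives $1.0\le R\le3.7$ for arbitrary $\phi$, with the lower end at $\phi=0$. With the first-order corrections,
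$$R=0.98\pm0.04_{\rm input}\pm0.10_{\rm trunc}+3.8\sin^2(\phi/2).\tag{20}$$
The corrections move $R$ by less than 0.04. A nonzero phase can only raise it, by less than 0.09 for $|\phi|<0.3$. The phases that have been measured, those of $h_\pm/h_0$, are consistent with zero [15].

- **All five widths are about 40% below the CLFQM values.** For $D^*D_s^*$, the origin of the difference can be seen without any assumption on $\phi$. Through $H_{--}\simeq h_-$, the result of Ref. [1] implies a negative-helicity $\bar B$ width of about $5\,\mu$eV, whereas the measured one is $3.0\,\mu$eV. For light $V$, factorization is already known to overshoot the $\bar B$ data [18,19]. If that excess has a short-distance origin that only changes $c_{L,R}$, Eq. (17) is unaffected. If it comes from large nonfactorizable power corrections, our 10% allowance for these modes may be too small.

- **The helicity pattern of Ref. [1] is not a consequence of symmetry for heavy $V$.** By Eq. (10), $|H_{0\pm}|=|H_{\pm\pm}|$ holds only if $|h_0\mp h_P|=e^{\mp y}|h_\pm|$. The factorized heavy-quark limit satisfies this condition, but symmetry does not require it. The relations that survive arbitrary nonfactorizable effects are those of Eq. (11), and they also fix $H_{+0}$. The data support the pattern approximately, with $|H_{-0}|/2|H_{00}|=0.97$ and $|H_{0-}|/|H_{--}|=1.10$. The three smallest amplitudes have errors of 20–50%, so their order is not established.

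- **The CLFQM results provide a check on Eq. (11).** They give $|H_{-0}/H_{--}|=1.97$, against $e^y=2.08$. The third relation holds to 5%, with the relative signs of the factorized limit. Deviations of this size are expected at order $\epsilon_b$.

- **Other modes.** Equations (10)–(15) also cover the other four double-charm modes of Ref. [1]. We quote no numbers for them, because the corresponding $\bar B$ data are less complete.

## 4 Summary

We have expressed the $\bar B^*\to D^*V$ amplitudes through those of measured $\bar B$ decays. For an emitted anticharm meson, Eq. (8) does this in the heavy-quark limit for any recoiling state and without factorization. It fixes all seven helicity amplitudes and yields the relations (11) and the optimal bound (12). Equation (13) extends the amplitudes through first order in the small parameters. For an emitted light meson, the leading-power relation (16) and the sum rule (17) hold to all orders in $\alpha_s$.

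The CKM-favored branching fractions in Table 1 lie between $2\times10^{-8}$ and $7\times10^{-8}$, so a search will need more data than the quark models suggest. No model of the $B^*$ form factors is used. Model input remains in the subleading corrections and in the total $B^*$ widths.

## Appendix: symmetry breaking in the factorized amplitudes

**Leading order.** The emitted meson couples to the current through a four-vector $\varepsilon^\mu$. This is the conjugate polarization vector for $V$ and minus the four-velocity for $P$. In our conventions $\varepsilon^0+\boldsymbol\varepsilon\cdot\boldsymbol\sigma=K\Phi'^\dagger K$, so the contracted current is $c_L^\dagger K\Phi'^\dagger K\,b_L$.

For a static $b$ quark, its matrix element has the form (6) for any charm mass. There are thus no pure $1/m_c$ corrections, provided $P$ and $V$ are compared at the same $q^2$ and decay constant. Since $h_P\propto f_P\,p_PA_0(m_P^2)$, that conversion gives the first factor of Eq. (15).

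For a heavy charm quark, the amplitude is $\frac12{\rm Tr}[\Phi_X^\dagger Q\Phi]$ up to a common factor, with $Q=e^{-y'\sigma/2}K\Phi'^\dagger K$. Explicitly,

$$Q_0=\sigma e^{-\theta\sigma},\qquad Q_P=-e^{-\theta\sigma},\qquad Q_\pm=e^{-y'\sigma/2}\Phi_\pm.\tag{A1}$$

These give $h_0=\cosh\theta$, $h_P=\sinh\theta$ and $h_\pm=e^{\mp y'/2}$.

**Power corrections.** We use the first-order trace formula of Refs. [10,13]. In ${\rm Tr}[\bar H_{v'}\Gamma H_v]$, the field $H_v=\Pi_+(e\cdot\gamma)$ or $-\Pi_+\gamma_5$, with $\Pi_\pm=(1\pm v\cdot\gamma)/2$, is shifted by $\epsilon_bH^{(1)}$, where

$$\begin{aligned}H^{(1)}_{\bar B^*}&=\Pi_+(e\cdot\gamma\,\hat L_2+e\cdot v'\hat L_3)+\Pi_-(e\cdot\gamma\,\hat L_5+e\cdot v'\hat L_6),\\H^{(1)}_{\bar B}&=-\Pi_+\gamma_5\hat L_1-\Pi_-\gamma_5\hat L_4.\end{aligned}$$

Here $e$ is the $\bar B^*$ polarization vector, and

$$\hat L_1=12\hat\chi_3-4(w-1)\hat\chi_2,\quad\hat L_2=-4\hat\chi_3,\quad\hat L_3=4\hat\chi_2,$$

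$$\hat L_4=2\eta-1,\quad\hat L_5=-1,\quad\hat L_6=-\frac{2(1+\eta)}{w+1}.$$

In the Dirac representation, the columns of $\bar H_{v'}$ have the form $(\tau\sigma\chi,\chi)^T$, and $P_L$ selects the upper minus the lower components. The shift is therefore equivalent to

$$\begin{aligned}1&\to1+\epsilon_b(\hat L_1-\tau\hat L_4\sigma),\\\Phi_m&\to\Phi_m+\epsilon_b\big[\hat L_2\Phi_m+\tau\hat L_5\Phi_m\sigma+\delta_{m0}\big((w-1)\hat L_3\sigma-(w+1)\tau\hat L_6\big)\big].\end{aligned}$$

With $\ell_0=\hat L_2+(w-1)\hat L_3$, the effective matrices are

$$\begin{aligned}\tilde\Phi_B&=1+\epsilon_b[\hat L_1-\tau(2\eta-1)\sigma],\\\tilde\Phi_0&=\sigma\{1+\epsilon_b[\ell_0+\tau(2\eta+1)\sigma]\},\\\tilde\Phi_\pm&=\Phi_\pm[1+\epsilon_b(\hat L_2\pm\tau)].\end{aligned}\tag{A2}$$

The charm-side matrices follow from $\epsilon_b\to\epsilon_c$ and $\tau\to-\tau$. They only change $W$.

For heavy $V$, Eq. (7) becomes $N=K\tilde\Phi_BW$. The matrix $\Phi_m$ in Eq. (8) is then replaced by $\tilde\Phi_m\tilde\Phi_B^{-1}$. This equals $\sigma(1+\delta_0+\kappa\sigma)$ for $m=0$ and $(1+\delta_\pm)\Phi_\pm$ for $m=\pm1$, which gives the $\epsilon_b$ terms of Eqs. (13) and (14).

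For light $V$, only the $\sigma=-1$ entry of $Q_0$ survives at tree level. Equation (A2) then gives the relative corrections

$$\begin{aligned}x(g_0)&=\epsilon_b[\hat L_1+\tau(2\eta-1)]+\epsilon_c[\hat L_1-\tau(2\eta-1)],\\x(h_0)&=\epsilon_b[\hat L_1+\tau(2\eta-1)]+\epsilon_c[\ell_0+\tau(2\eta+1)],\\x(H_{00})&=\epsilon_b[\ell_0-\tau(2\eta+1)]+\epsilon_c[\ell_0+\tau(2\eta+1)],\\x(H_{-0})&=\epsilon_b[\hat L_2-\tau]+\epsilon_c[\hat L_2+\tau].\end{aligned}$$

At leading order the four moduli are in the ratio $1:1:1:2$. Hence

$$\Delta=\tfrac25\big[x(H_{00})+4x(H_{-0})-3x(g_0)-2x(h_0)\big],$$

which is Eq. (18).

**One-loop corrections.** The matching of the current is known [11], and we need it in helicity form. Terms proportional to $\Gamma^\mu=\gamma^\mu P_L$, which include all divergences, are common to $\bar B$ and $\bar B^*$ and drop out. Let $k=xp_b+\bar xp_c$ with $\bar x=1-x$. Between on-shell spinors, the rest of the vertex diagram is

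$$\begin{aligned}\delta\Gamma^\mu=a\int_0^1\frac{dx}{k^2}\big[&m_bm_c\gamma^\mu P_R-2xm_bp_c^\mu P_R-2\bar xm_cp_b^\mu P_L\\&+k^\mu(xm_bP_R+\bar xm_cP_L)\big].\end{aligned}\tag{A3}$$

The first term integrates to $ar\gamma^\mu P_R$, in agreement with the known difference $C_{V_1}-C_{A_1}=4r/3$ [11,13].

As matrices in spin space, $\bar cP_{R,L}b=e^{\mp y'\sigma/2}$. Define $U_\sigma=xm_be^{-\sigma y'/2}+\bar xm_ce^{\sigma y'/2}$, so that $k^2=U_+U_-$. In these terms quark and meson masses need not be distinguished. Momentum conservation reads $m_b-m_ce^{\mp y'}=m_Ve^{\pm y}$, and gives

$$\int_0^1\frac{dx}{U_{-\sigma}}=\frac{(L+\sigma y')\,e^{-\sigma\theta}}{m_V}.\tag{A4}$$

Write the corrected matrices as $(1+d_\sigma)Q$. For transverse $V$, only the first term of Eq. (A3) contributes. For longitudinal $V$, we use $\varepsilon\cdot p_b=\varepsilon\cdot p_c=\varepsilon\cdot k=-m_b\sinh y$. This yields

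$$d^T_\sigma=-ar\,e^{\sigma y'},\qquad d^0_\sigma=a\big[\beta(y'+\sigma L)-r\,e^{2\sigma\theta}\big].\tag{A5}$$

For $P$ we contract with $q=p_b-p_c$ at $q^2=m_V^2$. The last three terms in the bracket of Eq. (A3) become

$$U_\sigma\big[\tfrac32q^2(2x-1)-\tfrac12(m_b^2-m_c^2)\big]+2(xm_b^2+\bar xm_c^2-k^2)\,m_Ve^{-\sigma\theta}.$$

Let $\gamma=(m_b^2-m_c^2)/m_V^2=\sinh2\theta/\sinh y'$. Equation (A4) implies

$$\int_0^1 dx\,\frac{xm_b^2+\bar xm_c^2}{k^2}=\gamma L-r\cosh2\theta,$$

and therefore

$$\begin{aligned}d^P_\sigma/a&=re^{2\sigma\theta}+3-(L+\sigma y')(2\gamma-3\sigma\beta)+2(\gamma L-r\cosh2\theta)-2\\&=1-re^{2\sigma\theta}+3\beta(y'+\sigma L).\end{aligned}\tag{A6}$$

At zero recoil, $d^P-d^T=2\alpha_s/3\pi$. This is the known difference between the vector and axial-vector normalizations.

The corrected amplitudes are

$$\begin{aligned}h_\pm&=|H_{\pm\pm}|=|H_{0\pm}|=e^{\mp y'/2}(1+d^T_\pm),\\|H_{\pm0}|&=h_0\mp|H_{00}|=e^{\mp\theta}(1+d^0_\pm),\\2h_P&=e^\theta(1+d^P_-)-e^{-\theta}(1+d^P_+).\end{aligned}$$

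To first order they give

$$|H_{00}|/h_P=1-a[1+2\beta(y'-L\coth\theta)],$$

which is the one-loop factor in Eq. (15). Once it is absorbed into $\tilde h_P$, the only remaining differences from Eq. (10) are a factor $1+\omega_\pm$ in $H_{\pm0}$ and a factor $1-\omega_\pm$ in $H_{0\pm}$, with $\omega_\pm=d^0_\pm-d^T_\pm$. This completes the derivation of Eqs. (13)–(15).
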